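\documentclass[11pt]{article}
\usepackage{mathptmx,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{A direct existence proof for the dynamical C*-algebras \\ of interacting quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \noindent {\bf Abstract.}
Buchholz and Fredenhagen assign to each polynomial Lagrangean of a scalar field a C*-algebra, given by generators and relations. Their main result is that it carries a non-trivial Haag-Kastler net, contains the Weyl operators in the free case, and accommodates the nets of all other Lagrangeans. We give a short, self-contained proof. Non-triviality was previously inferred from the last two statements and an unproved consistency assumption. Here it is obtained directly, for all Lagrangeans at once: each interaction is replaced by its second order Taylor polynomial at a suitable background, and the resulting linear field equation is solved classically. The other statements follow from the fact that relative $S$-operators are insensitive to later perturbations.}

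\section{Introduction}

Quantum field theories are usually specified by a Lagrangean, whereas their structural analysis starts from a net of local algebras \cite{HK}. Buchholz and Fredenhagen \cite{BF} connected the two descriptions. They introduced unitaries $S(F)$, labelled by local functionals of a classical field, and imposed on them a causal relation and a dynamical relation. The resulting ``dynamical algebra'' can be written down for any polynomial interaction in any dimension; see \cite{Re} for a recent account.

\medskip
An algebra presented in this way might collapse. The argument for non-triviality in \cite{BF} has three steps. One defines a state on the group algebra, derives the Weyl relations for the free Lagrangean, and passes to other Lagrangeans by a local interaction picture. The first step presupposes that the normalization $S(c)=e^{ic}1$ of the constant functionals is compatible with the other relations. If these forced $S(c)=1$ for some $c\notin 2\pi\mathbb Z$, the algebra would be zero and the Weyl relations would hold vacuously. We have not found a proof of this compatibility in the literature. The perturbative $S$-operators are only formal series. Representations are known in quantum mechanics for bounded potentials \cite{BF2}, and in field theory for functionals of degree at most two \cite{BF3}.

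\medskip
We replace the three steps by one elementary construction. For quadratic functionals, the relations are solved by the classical scattering map, with the action as a phase. This is the familiar idea of prequantization \cite{Ko}; causal factorization of the scattering map also appears in \cite[Sect.~5]{BF3}. The new observation is that all polynomial functionals can be reduced to quadratic ones. The reduction respects the dynamical relation exactly and enlarges supports by an arbitrarily small amount. Neither renormalization nor the solution of a nonlinear equation is needed.

\medskip
The remaining assertions of \cite{BF} are proved as well. The Weyl relations come from a single substitution, using the cutoff of propagators familiar from \cite{FNW,BF,BF3}. For the interaction picture we use the splitting of the interaction into a past compact and a future compact part, due to Brunetti, D\"utsch, Fredenhagen and Rejzner \cite[Prop.~3.1]{BDFR}. We reprove that step for the off-shell algebras of \cite{BF}, but we do not claim to shorten it. The local embeddings are then restrictions of global isomorphisms. This removes the comparison of C*-norms in \cite{BF} and the inductive adjustment of embeddings adopted there from \cite{HW}.

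\medskip
Section 2 fixes the classical notions. Section 3 states the theorem and establishes the existence of the net. Sections 4 and 5 treat the Weyl relations and the interaction picture. After a brief summary, an appendix supplies the Minkowski geometry used along the way.

\section{Classical field theory}

Let $\Mc$ be $d$-dimensional Minkowski space, $\Ec$ the space of real smooth functions on $\Mc$, and $\Dc\subset\Ec$ the test functions. We write $\langle f,g\rangle=\int fg\,dx$. A \emph{density} is a polynomial
\[
p(x,z)=\sum_n g_n(x)\,z^n, \qquad g_n\in\Ec .
\]
It is \emph{affine} or \emph{quadratic} if its degree is at most one or two, respectively. The densities with coefficients in $\Dc$ define the space $\Fc$ of functionals $F[\phi]=\int p(x,\phi(x))\,dx$. Such a functional determines $\int g_0\,dx$ and the $g_n$ with $n\ge1$. The union of the supports of the latter is $\supp F$. Shifts by $u\in\Ec$ are denoted by
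\[
p^u(x,z)=p(x,z+u(x)), \qquad F^u[\phi]=F[\phi+u].
\]
For any density $V$ and $\chi\in\Dc$, the functional with density $\chi V$ is denoted by $V(\chi)$.

\medskip
A \emph{Lagrangean} is an expression $L=\frac12\partial_\mu\phi\,\partial^\mu\phi+w(x,\phi)$, where $w$ is any density. The Lagrangeans of \cite{BF} are those with constant coefficients. For $u\in\Dc$, partial integration shows that the relative action
\[
\delta L(u)[\phi]=\int\big(L[\phi+u]-L[\phi]\big)\,dx
\]
belongs to $\Fc$. If $w=\frac12 q(x)z^2$ and $K=-\square+q$, then
\begin{equation}\label{quadL}
\delta L(u)[\phi]=\langle Ku,\phi\rangle+\tfrac12\langle u,Ku\rangle .
\end{equation}

\medskip
The causal future and past of a set $N$ are denoted by $J^\pm(N)$, and $N$ is \emph{causally convex} if $J^+(N)\cap J^-(N)=N$. A \emph{region} is a bounded, causally convex set. This includes all bounded, causally closed sets. The \emph{hull} of a region $\Oc$ is the compact set $J^+(\overline\Oc)\cap J^-(\overline\Oc)$. It is just $\overline\Oc$ when the closure is causally convex, as for double cones; the splitting of cutoffs in \cite[Sect.~5]{BF} rests on that property.

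We say that $F_1$ is \emph{later} than $F_2$, written $F_1\succ F_2$, if
\[
\supp F_1\cap J^-(\supp F_2)=\emptyset .
\]
This condition survives small enlargements of the two supports. It holds if and only if some Cauchy surface has $\supp F_1$ above it and $\supp F_2$ below it. The surface can be chosen smooth, spacelike and bounded in time (see the appendix).

\medskip
The only analytic input is the linear Cauchy problem \cite[Ch.~3]{BGP}. Let $q,f\in\Ec$ and let $C$ be a smooth spacelike Cauchy surface. Then $(-\square+q)\phi+f=0$ has exactly one smooth solution with given smooth Cauchy data on $C$. On either side of $C$, this solution depends only on the data and on the values of $q$ and $f$ on that side. The retarded and advanced propagators of $K=-\square+q$ are denoted by $\Delta_R$ and $\Delta_A$. They are transposes of each other, and we put $\Delta=\Delta_R-\Delta_A$ and $\Delta_D=\frac12(\Delta_R+\Delta_A)$.

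\section{The dynamical C*-algebra}

\noindent\textbf{Definition:} An \emph{$S$-system} for $L$ is a map $S$ from $\Fc$ to the unitaries of a unital C*-algebra such that $S(c)=e^{ic}1$ for constant functionals $c$, and
\begin{itemize}
\item[(i)] $S(F)\,S(\delta L(u))=S(F^u+\delta L(u))=S(\delta L(u))\,S(F)$ for all $F\in\Fc$, $u\in\Dc$;
\item[(ii)] $S(F_1+F_2+F_3)=S(F_1+F_3)\,S(F_3)^{-1}S(F_2+F_3)$ for all $F_1\succ F_2$ and all $F_3$.
\end{itemize}
The \emph{dynamical algebra} $\Alg_L$ is the C*-algebra generated by a universal system $S_L$. Its subalgebra $\Alg_L(\Oc)$ is generated by the $S_L(F)$ with $\supp F\subset\Oc$.

\medskip
Thus $\Alg_L$ is the enveloping C*-algebra of the normalized group algebra of \cite{BF}. Every $S$-system for $L$ is the image of $S_L$ under a unique homomorphism. Constants have empty support, so (ii) gives $S(F+c)=e^{ic}S(F)$.

\medskip
\noindent\textbf{Theorem:} \emph{Let $L$ be any Lagrangean, in any dimension, and let $V$ be any density.}
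\begin{itemize}
\item[(a)] \emph{The net $\Oc\mapsto\Alg_L(\Oc)$ is isotone and local, and it generates $\Alg_L$. It is Poincar\'e covariant if $L$ has constant coefficients. If $\Oc$ has interior points, $\Alg_L(\Oc)$ is non-commutative. In particular, $\Alg_L\neq0$.}

\item[(b)] \emph{Let $L$ be the free Lagrangean, so that $K=-(\square+m^2)$. For $f\in\Dc$ put $F_f[\phi]=\langle f,\phi\rangle+\frac12\langle f,\Delta_Df\rangle$ and $W(f)=S_L(F_f)$. Then $W(Ku)=S_L(\delta L(u))$ is central for $u\in\Dc$, and}
\[
W(f)W(g)=e^{-\frac i2\langle f,\Delta g\rangle}\,W(f+g),\qquad
W(f)S_L(F)W(f)^{-1}=S_L(F^{\Delta f}).
\]

\item[(c)] \emph{Let $\Oc\subset\widehat\Oc$ be regions, and let $\chi\in\Dc$ have support in $\widehat\Oc$ and equal $1$ near the hull of $\Oc$. Then}
\[
\beta_\chi\big(S_{L+V}(F)\big)=S_L(V(\chi))^{-1}S_L(V(\chi)+F),\qquad \supp F\subset\Oc,
\]
\emph{defines an injective homomorphism $\Alg_{L+V}(\Oc)\to\Alg_L(\widehat\Oc)$. Different choices of $\chi$ are related by inner automorphisms of $\Alg_L(\widehat\Oc)$.}

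\item[(d)] \emph{Let $\Oc_n\subset\widehat\Oc_n\subset\Oc_{n+1}$ be regions exhausting $\Mc$, with $\overline{\Oc_n}\subset\inter\widehat\Oc_n$. Then there is an isomorphism $\gamma:\Alg_{L+V}\to\Alg_L$ which maps $\Alg_{L+V}(\Oc_n)$ into $\Alg_L(\widehat\Oc_n)$ for every $n$.}
\end{itemize}

\subsection{Haag-Kastler postulates}

Isotony is evident, and the local algebras generate $\Alg_L$ because supports are compact. Functionals with spacelike separated supports are each later than the other. So their $S$-operators commute, by (ii) with $F_3=0$.

For a proper orthochronous Poincar\'e transformation $P$, put $F_P[\phi]=F[\phi\circ P]$. This moves supports by $P$ and preserves $\succ$. If $L$ has constant coefficients, it takes $F^u+\delta L(u)$ to the corresponding expression in $F_P$ and $u\circ P^{-1}$. By universality, $S_L(F)\mapsto S_L(F_P)$ defines an action by automorphisms, mapping $\Alg_L(\Oc)$ onto $\Alg_L(P\Oc)$.

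\subsection{Non-triviality}

We construct an $S$-system for $L$ in a non-zero algebra. Affine terms in $L$ change $\delta L(u)$ only by a constant, which cancels in (i), so we may drop them. Then $L=L_2+v$, where the density $v$ collects the terms of degree at least three, and $\delta L_2$ is given by \eqref{quadL}.

\medskip
\noindent\textbf{Quadratic functionals.} Let
\[
F[\phi]=\tfrac12\langle h,\phi^2\rangle+\langle f,\phi\rangle+c,\qquad h,f\in\Dc .
\]
An \emph{$F$-solution} is a field $\phi\in\Ec$ with $(K+h)\phi+f=0$. At early times it coincides with some $\phi^\inn\in\ker K$, and at late times with some $\phi^\out\in\ker K$. Both assignments are bijections onto $\ker K$. On the Hilbert space $\Hc$ with orthonormal basis $|\varphi\rangle$, $\varphi\in\ker K$, we can therefore define a unitary by
\begin{equation}\label{U}
U(F)\,|\phi^\inn\rangle=e^{i\sigma}\,|\phi^\out\rangle,\qquad \sigma=c+\tfrac12\langle f,\phi\rangle .
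\end{equation}
Clearly $U(c)=e^{ic}1$. We claim that $U$ satisfies (ii) on quadratic functionals, and that
\begin{equation}\label{Udyn}
U(F^u+\delta L_2(u))=U(F),\qquad u\in\Dc .
\end{equation}

For \eqref{Udyn}, put $D=K+h$. The functional $F^u+\delta L_2(u)$ has coefficients $h$, $f+Du$ and $c+\langle f,u\rangle+\frac12\langle u,Du\rangle$. If $\phi$ is an $F$-solution, then $\phi-u$ solves the new equation and has the same asymptotes. Its phase is
\[
c+\langle f,u\rangle+\tfrac12\langle u,Du\rangle+\tfrac12\langle f+Du,\phi-u\rangle
=\sigma+\tfrac12\langle u,D\phi+f\rangle=\sigma .
\]

For (ii), choose a surface $C$ separating $F_1$ from $F_2$ as in Sect.~2, and fix Cauchy data on it. Let $\phi_{123},\phi_{13},\phi_{23},\phi_3$ be the solutions with these data for the indicated sums of $F_1,F_2,F_3$. Then
\[
\phi_{123}=\phi_{23},\quad \phi_{13}=\phi_3\quad\text{below }C,\qquad\quad
\phi_{123}=\phi_{13},\quad \phi_{23}=\phi_3\quad\text{above }C .
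\]
Up to phases, the three factors on the right of (ii) thus act successively by
\[
\phi_{123}^\inn=\phi_{23}^\inn\ \longmapsto\ \phi_{23}^\out=\phi_3^\out
\ \longmapsto\ \phi_3^\inn=\phi_{13}^\inn\ \longmapsto\ \phi_{13}^\out=\phi_{123}^\out .
\]
Splitting the integrals in \eqref{U} at $C$ gives $\sigma_{123}+\sigma_3=\sigma_{13}+\sigma_{23}$. So the phases agree as well, and (ii) holds.

\medskip
\noindent\textbf{Reduction to quadratic functionals.} For each $\varepsilon>0$ there is a (nonlinear) map $T$ from densities to quadratic densities with the following properties.
\begin{itemize}
\item[(T1)] $T(p^u+a)=T(p)^u+a$ for all $u\in\Ec$ and all affine densities $a$.
\item[(T2)] $T(p)(x,\cdot\,)$ depends only on the restriction of $p$ to the Euclidean ball of radius $\varepsilon$ about $x$.
\item[(T3)] $T(v)=0$.
\end{itemize}

To construct it, let $B\subset\Mc$ be an open ball of diameter $\varepsilon$, and write $p''$ for the restriction of $\partial_z^2p$ to $B\times\RR$. The group $\Ec$ acts on these restrictions by shifts. Choose one representative in each orbit, taking $v''$ in the orbit of $v''$. Given $p$, pick a \emph{background} $\psi\in\Ec$ for which $(p^\psi)''$ is the chosen representative. For $x\in B$, define
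\[
T_B(p)(x,\cdot\,)=\text{the second order Taylor polynomial of $p(x,\cdot\,)$ at $\psi(x)$.}
\]
This does not depend on the background. Indeed, if two backgrounds differ at $x$, then the polynomial $p''(x,\cdot\,)$ has a non-zero period and is therefore constant. Hence $p(x,\cdot\,)$ is quadratic and equals both Taylor polynomials.

So $T_B(p)$ has smooth coefficients on $B$ and depends only on the restriction of $p$ to $B$. It satisfies (T1) on $B$, because $\psi-u$ is a background for $p^u+a$. It satisfies (T3) on $B$, because $0$ is a background for $v$. Now take $T=\sum_B\chi_BT_B$, where $(\chi_B)$ is a locally finite partition of unity subordinate to a cover by such balls.

\medskip
\noindent\textbf{The $S$-system.} If $F\in\Fc$ has density $p$, let $\widetilde F$ be the quadratic functional with density $T(v+p)$. This density has compact support by (T2) and (T3). By (T1) we have $\widetilde{F+c}=\widetilde F+c$, and $\widetilde F$ does not depend on how the constant term of $F$ is represented. By (T1) and (T3), $\widetilde F=F$ for affine $F$. Put
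\[
S_\varepsilon(F)=U(\widetilde F).
\]

Let $a$ be an affine density for $\delta L_2(u)$. Then $F^u+\delta L(u)$ has density $(v+p)^u-v+a$, so (T1) shows that its reduction is $\widetilde F^{\,u}+\delta L_2(u)$. By \eqref{Udyn},
\[
S_\varepsilon(F^u+\delta L(u))=S_\varepsilon(F).
\]
The case $F=0$ gives $S_\varepsilon(\delta L(u))=1$. Hence (i) holds for every $\varepsilon$.

Next let $F_1\succ F_2$. Constants factor out, so we may assume that the densities of $F_1$ and $F_2$ vanish outside their supports. By (T2), the functional $G_j=\widetilde{F_j+F_3}-\widetilde F_3$ is supported within distance $\varepsilon$ of $\supp F_j$, for $j=1,2$. For small $\varepsilon$ we thus have $G_1\succ G_2$, and no ball of radius $\varepsilon$ meets both $\supp F_1$ and $\supp F_2$. Applying (T2) at each point, we find that the reduction of $F_1+F_2+F_3$ is $G_1+G_2+\widetilde F_3$. Relation (ii) for $U$ now gives this instance of (ii) for $S_\varepsilon$.

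Each single relation therefore holds for all sufficiently small $\varepsilon$. Consequently the sequences $(S_{1/n}(F))_n$ form an $S$-system for $L$ in the C*-algebra of bounded sequences of operators on $\Hc$, modulo sequences tending to zero in norm. That algebra is not zero, so $\Alg_L\ne0$.

\medskip
Finally, define $F_f$ as in (b), using the propagators of the present $K$. It is represented by the constant sequence $U(F_f)$. The $F_f$-solutions are $\varphi-\Delta_Rf$ with $\varphi\in\ker K$, so
\[
U(F_f)\,|\varphi\rangle=e^{\frac i2\langle f,\varphi\rangle}\,|\varphi-\Delta f\rangle .
\]
It follows that $U(F_f)U(F_g)=e^{-i\langle f,\Delta g\rangle}U(F_g)U(F_f)$. The kernel of $\Delta$ vanishes in no neighbourhood of a diagonal point, since its time derivative at equal times is a delta function, up to sign. So every non-empty open set supports $f,g$ with $\langle f,\Delta g\rangle=\pi$. This proves (a).

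\subsection{Relative $S$-operators}

For $S=S_L$ and $G\in\Fc$, consider Bogolubov's retarded and advanced operators
\[
R_G(F)=S(G)^{-1}S(G+F),\qquad A_G(F)=S(G+F)\,S(G)^{-1}.
\]
Relation (ii) can be read in either of two ways:
\begin{equation}\label{ret}
R_{G+X}(F)=R_G(F)\quad\text{if }X\succ F,\qquad\quad
A_{G+X}(F)=A_G(F)\quad\text{if }F\succ X .
\end{equation}
Moreover, $R_G$ is an $S$-system for $L+G$, and hence so is its conjugate $A_G$. The normalization and (ii) are immediate. For (i), note that
\[
G+F^u+\delta(L+G)(u)=(G+F)^u+\delta L(u).
\]
Thus $R_G(F^u+\delta(L+G)(u))=R_G(F)\,S(\delta L(u))$. The last factor is central, and putting $F=0$ identifies it with $R_G(\delta(L+G)(u))$.

\section{Non-interacting theories}

Let $L$ be free and $S=S_L$. By \eqref{quadL} we have $F_{Ku}=\delta L(u)$, so $W(Ku)$ is central.

Given $f\in\Dc$ and $F\in\Fc$, obtain $u\in\Dc$ by cutting off $\Delta_Rf$ smoothly at times later than $\supp f$ and $\supp F$. Then $F^u=F^{\Delta_Rf}$. Also $\delta L(u)-F_f\succ F^u$, because $Ku-f$ is supported where the cutoff varies. By \eqref{ret} and (i),
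\[
R_{F_f}(F^{\Delta_Rf})=R_{\delta L(u)}(F^u)=S(F).
\]
Together with the same argument for $\Delta_A$ and $A_G$, this says that
\begin{equation}\label{weyl}
W(f)S(F)=S(F_f+F^{\Delta_Rf}),\qquad S(F)W(f)=S(F_f+F^{\Delta_Af}).
\end{equation}
Comparing the two equations gives $W(f)S(F)=S(F^{\Delta f})W(f)$. For $F=F_g$, the first equation is the Weyl relation, since
\[
F_f+F_g^{\Delta_Rf}=F_{f+g}+\langle f,(\Delta_A-\Delta_D)g\rangle=F_{f+g}-\tfrac12\langle f,\Delta g\rangle .
\]
This proves (b).

\section{Interacting theories}

We begin with the isomorphisms of \cite{BDFR}. Let $V$ be a density which is \emph{past compact}, meaning that $\supp V\cap J^-(N)$ is compact for every compact $N$. Here $\supp V$ is the union of the supports of its coefficients. Put
\begin{equation}\label{r}
r_V\big(S_{L+V}(F)\big)=R_{V(\eta)}(F),
\end{equation}
where $\eta\in\Dc$ equals $1$ near $\supp V\cap J^-(\supp F)$. By \eqref{ret}, the right hand side does not depend on $\eta$. A defining relation involves finitely many functionals and at most one shift $u$. So a single $\eta$, equal to $1$ also on $\supp u$, serves for all its terms, and the relation holds by Sect.~3.3. Hence $r_V:\Alg_{L+V}\to\Alg_L$ is a homomorphism.

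Its inverse is the map $r_{-V}:\Alg_L\to\Alg_{L+V}$. Indeed, for a sufficiently large second cutoff $\eta'$,
\begin{align*}
r_V\,r_{-V}\big(S_L(F)\big)&=R_{V(\eta')}(-V(\eta))^{-1}\,R_{V(\eta')}(F-V(\eta))\\
&=R_{V(\eta'-\eta)}(F)=S_L(F)
\end{align*}
by \eqref{ret}, and the roles of $L$ and $L+V$ can be exchanged. In the same way, $A_G$ yields an isomorphism $a_V:\Alg_{L+V}\to\Alg_L$ if $V$ is future compact.

\medskip
Now let $V$ be arbitrary. Consider compact, causally convex sets $N_j\subset\inter N_{j+1}$, $j\ge1$, exhausting $\Mc$. As shown in the appendix, there is $\theta\in\Ec$ such that, for all $j$,
\begin{equation}\label{theta}
\supp\theta\cap J^-(N_j)\subset\inter N_{j+1},\qquad
\supp(1-\theta)\cap J^+(N_j)\subset\inter N_{j+1}.
\end{equation}
Then $\theta V$ is past compact and $(1-\theta)V$ is future compact. We obtain an isomorphism
\[
\gamma_V=r_{\theta V}\circ a_{(1-\theta)V}:\ \Alg_{L+V}\longrightarrow\Alg_{L+\theta V}\longrightarrow\Alg_L .
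\]
For functionals supported in $N_j$, \eqref{theta} allows us to take the cutoff in \eqref{r}, and in its advanced version, with support in $N_{j+1}$. This has two consequences:
\begin{itemize}
\item[(1)] $\gamma_V$ maps $\Alg_{L+V}(N_j)$ into $\Alg_L(N_{j+2})$.
\item[(2)] If $V$ vanishes on $N_2$, then $\gamma_V(S_{L+V}(F))=S_L(F)$ whenever $\supp F\subset N_1$.
\end{itemize}

For (d), let $N_{3n-2}$ be the hull of $\Oc_n$, and choose $N_{3n-1}$ and $N_{3n}$ inside $\inter\widehat\Oc_n$. This is possible by the appendix. The assertion then follows from (1).

\medskip
For (c), let $N_1$ be the hull of $\Oc$ and choose $N_2$ so small that $\chi=1$ near it. Apply (2) to the Lagrangean $L+\chi V$ and the density $(1-\chi)V$. It shows that $\beta_\chi$ is the restriction of the isomorphism
\[
r_{\chi V}\circ\gamma_{(1-\chi)V}:\ \Alg_{L+V}\longrightarrow\Alg_{L+\chi V}\longrightarrow\Alg_L .
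\]
So $\beta_\chi$ is well defined and injective, and its range evidently lies in $\Alg_L(\widehat\Oc)$. (These conclusions persist if $\chi=1$ only near $\Oc$ itself: exhaust $\Oc$ by compact, causally convex subsets.)

The dependence on $\chi$ is settled by the argument of \cite{IS,BrF}. Let $\chi'$ be a second cutoff, and choose $N_2$ so that both cutoffs equal $1$ near it. Put
\[
G=V(\chi),\qquad X_+=V\big(\theta(\chi'-\chi)\big),\qquad X_-=V\big((1-\theta)(\chi'-\chi)\big).
\]
By \eqref{theta}, $X_+\succ F\succ X_-$ whenever $\supp F\subset\Oc$. The two parts of \eqref{ret} then give
\[
R_{V(\chi')}(F)=R_{G+X_-}(F)=R_G(X_-)^{-1}\,R_G(F)\,R_G(X_-).
\]
The unitary $R_G(X_-)$ lies in $\Alg_L(\widehat\Oc)$ and does not depend on $F$. This completes the proof of the theorem.

\section{Summary and outlook}

The defining relations of the dynamical algebra are consistent for every polynomial Lagrangean, and consistency can be seen without the Weyl relations or the interaction picture. In particular, $S(c)\mapsto e^{ic}$ is a well defined character of the subgroup of constants in the group of \cite{BF}. This is what is needed to define the faithful state used there.

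\medskip
The representation found here has no claim to physical relevance. In it, the linear functionals generate the Weyl operators of the linearized theory, whatever the interaction, and these operators do not depend continuously on the test functions. The existence of vacuum or thermal states, singled out in \cite{BF} as the main open problem, is not addressed by our argument.

\appendix
\section{Appendix}

\noindent\textbf{Separating surfaces.} Let $N_1,N_2$ be compact. If a Cauchy surface has $N_1$ above it and $N_2$ below it, then $N_1\cap J^-(N_2)=\emptyset$ by achronality. Conversely, suppose this intersection is empty. By compactness there are $\kappa\in(0,1)$ and $\delta>0$ with
\[
y_0+\delta-\kappa|\mathbf x-\mathbf y|<x_0,\qquad x\in N_1,\ y\in N_2 .
\]
Let $t$ be a time preceding $N_1$, and let $\tau(\mathbf x)$ be the maximum of $t$ and of the left hand sides for $y\in N_2$. The function $\tau$ is bounded and $\kappa$-Lipschitz. Its graph lies strictly below $N_1$ and strictly above $N_2$. A slight mollification gives the required smooth spacelike Cauchy surface.

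\medskip
\noindent\textbf{Hulls.} Let $\Oc,\widehat\Oc$ be regions with $\overline\Oc\subset\inter\widehat\Oc$. A point of the hull of $\Oc$ lies causally between two points of $\overline\Oc$. Moving these slightly into the past and the future, we obtain the tips of an open double cone which contains the point and lies in $\widehat\Oc$. So the hull is contained in $\inter\widehat\Oc$.

Next let $N$ be compact and causally convex. The hulls of its closed $\delta$-neighbourhoods are compact and causally convex. They decrease to $N$ as $\delta\to0$, because the causal order is closed. Hence $N$ has arbitrarily small compact, causally convex neighbourhoods.

\medskip
\noindent\textbf{The function $\theta$.} For a sequence $N_j$ as in Sect.~5, put
\[
Z_\pm=\bigcup_j\big(J^\pm(N_j)\setminus\inter N_{j+1}\big).
\]
These are locally finite unions of closed sets, hence closed. They are disjoint: by causal convexity, a point of $J^+(N_i)\cap J^-(N_j)$ lies in $N_k\subset\inter N_{k+1}$, where $k=\max(i,j)$. Any smooth $\theta$ which vanishes near $Z_-$ and equals $1$ near $Z_+$ satisfies \eqref{theta}.

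\end{document}
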